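# A short proof of the finiteness properties of braided Thompson and Houghton groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois, Lonjou and Urech proved that the braided Higman–Thompson groups are of type $F_\infty$, and that the braided Houghton group $\mathrm{br}H_m$ is of type $F_{m-1}$ but not $FP_m$. We give a short proof of both results. The main step is the connectivity of the descending links, previously obtained by induction and surgery on arcs. We obtain it from a pigeonhole argument.

## 1. Introduction

Fix $n,m\ge 1$. Take the planar tree whose root has valence $m$ and whose other vertices have valence $n+1$. Thicken it to a surface $S$ and put a puncture at each vertex. We treat punctures as marked points, so $S$ is simply connected and its boundary components are lines. Draw one *standard arc* across each edge. These arcs cut $S$ into once-punctured *polygons*.

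Homeomorphisms of $S$ preserve the orientation and permute the punctures. Isotopies of $S$ fix the punctures, but may slide along the boundary. A homeomorphism is *asymptotically rigid* if it sends all but finitely many polygons to polygons. Let $G$ be the group of isotopy classes of such homeomorphisms.

For $n\geq 2$, the group $G$ is the *braided Higman–Thompson group* $\mathrm{br}T_{n,m}$. For $n=1$, the finite-index subgroup of $G$ fixing each end of $S$ is the *braided Houghton group* $\mathrm{br}H_m$.

**Theorem** (Genevois–Lonjou–Urech [GLU]).

**(a)** *For all $n\ge2$ and $m\ge1$, the group $\mathrm{br}T_{n,m}$ is of type $F_\infty$.*

**(b)** *For all $m\ge 1$, the group $\mathrm{br}H_m$ is of type $F_{m-1}$ but not of type $FP_m$. In particular, it is finitely presented for $m\ge3$.*

### Previous work

Funar and Kapoudjian introduced $T^\sharp=\mathrm{br}T_{2,3}$ and $T^*\cong\mathrm{br}T_{2,4}$. They proved that these groups are finitely presented [FK1] and of type $F_3$ [FK2]. Degenhardt [De] conjectured (b) and proved it for $m\le3$. Bux [Bu] proposed a strategy for the general case, and Funar [Fu] described Degenhardt's groups as mapping class groups. The full theorem is proved in [GLU], which also reports an independent proof of (b) announced by Bux.

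The proof in [GLU] is the simplest complete one that I know. It applies Brown's criterion to a contractible cube complex, in the tradition of Stein [St] and Farley [Fa]. It has three parts.

1. The complex is constructed and retracted onto a spine.
2. The descending links are identified with arc complexes, by comparing strict fundamental domains and stabilisers.
3. These arc complexes are shown to be highly connected, by two inductions over larger families of arc complexes. Following [BFMWZ], each induction uses a three-stage filtration, a lemma that makes maps injective on simplices, and a version of Hatcher's surgery flow [Ha].

Later work on these and related groups also uses surgery [GLU3, SW], or complete joins and bad-simplex arguments [ABFPW, ABKL].

### What is new

We keep Brown's criterion and, in essence, the spine of [GLU]. We describe its vertices as sets of arcs, so that the descending links can be read off from the definition. The main novelty is Proposition 3, which replaces part 3 by a direct construction of null-homotopies. It needs no auxiliary family of arc complexes, no estimates on links of simplices, no injectivity lemma and no surgery.

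Here is the idea. A simplex of a descending link is a family of disjoint once-punctured discs attached to the boundary of a large disc. To contract a $d$-sphere, fix disjoint regions along the boundary, each containing $d+2$ punctures. Stretch the regions along the discs that occur in the sphere. At most $d+1$ of these discs are in use at any moment, so *no region ever runs out of punctures*. Each region can therefore always supply a disc, and discs from disjoint regions are automatically disjoint.

No result of [GLU] is used. The method needs more punctures than theirs to reach a given connectivity, which makes no difference to the theorem.

### Standard tools

**Brown's criterion** [Br, Corollary 3.3]. Let a group act cellularly on a contractible complex with cell stabilisers of type $F_\infty$. Let $(X_k)$ be an increasing exhaustion by invariant subcomplexes, each with finitely many orbits of cells.

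- If the connectivity of the pair $(X_k,X_{k-1})$ tends to infinity, the group is of type $F_\infty$.
- Suppose that, for all large $k$, the complex $X_k$ is obtained from $X_{k-1}$, up to homotopy, by attaching a non-empty family of $m$-cells. Then the group is of type $FP_{m-1}$ but not $FP_m$, and it is finitely presented if $m\geq3$. It is therefore of type $F_{m-1}$.

**The Morse lemma** [BB, §2]. Let $h$ be a function on a cube complex that is affine on cubes, is integral on vertices, and changes by $1$ along each edge. Let $X_k$ be the subcomplex spanned by the vertices with $h\le k$. The *descending link* of a vertex is its link in the union of the cubes of which it is the highest vertex. Up to homotopy, $X_k$ is obtained from $X_{k-1}$ by coning off the descending links of the vertices with $h=k$.

**Braid groups.** The mapping class group of a $k$-punctured disc, relative to its boundary, is the braid group $B_k$, and $B_1$ is trivial [FM]. The group $B_k$ is of type $F_\infty$ [FN] and acts faithfully on the fundamental group of the disc minus its punctures [Ar].

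We also use geodesic representatives of arcs, as recalled in the next section.

## 2. The cube complex

An *arc* is a properly embedded compact arc in $S$ that avoids the punctures. A *pattern* is a set $x$ of disjoint arcs that differs from the set of standard arcs in finitely many elements and cuts $S$ into the following pieces:

- one disc with at least two punctures, the *body*;
- discs with exactly one puncture and exactly $n+1$ arcs of $x$ on their boundary, the *tiles*.

The *height* $h(x)$ is the number of punctures in the body. The arcs of $x$ on the boundary of the body are the *doors*. Since $S$ is simply connected, behind each door lies a full $n$-ary tree of tiles.

Deleting a door gives a pattern with one more puncture in the body and $n-1$ more doors. If $z\subseteq x$ are patterns, then every tile of $z$ is a tile of $x$, so $z$ is obtained from $x$ by deleting doors one at a time.

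Any finitely many patterns contain a common pattern, namely the set of all standard arcs sufficiently far from the root. Comparing with such a pattern shows that every pattern of height $k$ has
$$q=m+(k-1)(n-1)$$
doors.

To choose representatives of isotopy classes, make each polygon a regular right-angled hyperbolic polygon with a cusp at its puncture. All of these can be assembled from triangles with angles $0,\pi/4,\pi/4$, so their sides match. Call an arc *straight* if it is a geodesic perpendicular to $\partial S$. The standard arcs are straight.

**Straightening.** *An arc with punctures on both sides is isotopic to a unique straight arc. The arcs of a pattern can be straightened simultaneously by a compactly supported isotopy of $S$.*

This is the usual fact about disjoint, pairwise non-isotopic essential arcs (see [FM, §1.2 and Lemma 2.9]), applied in a large finite union of polygons. The arcs of a pattern are pairwise non-isotopic because they partition the punctures differently.

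Let $X$ be the following cube complex. Its vertices are the patterns made of straight arcs. For each vertex $x$ and each set $F$ of doors of $x$, it has a cube $(x,F)$ with vertices
$$x\setminus F',\qquad F'\subseteq F.$$
The height extends affinely over the cubes. The group $G$ acts on $X$, preserving height, by applying a homeomorphism and then straightening.

**Lemma 1.** *The complex $X$ is contractible.*

*Proof.* Let $x_1,\dots,x_r$ be the vertices of a finite subcomplex, and choose a vertex $z\subseteq\bigcap x_i$. Let $Y$ be spanned by the finitely many vertices $y$ with $z\subseteq y\subseteq x_i$ for some $i$. It contains the given subcomplex, so it suffices to contract $Y$.

For a vertex $y\ne z$ of $Y$, let $F$ be the non-empty set of doors of $y$ that are not in $z$. The cubes of $Y$ with lowest vertex $y$ are exactly the faces of $(y,F)$ containing $y$. This cube deformation retracts onto the union of its faces not containing $y$. We can therefore remove the vertices $y\neq z$ one by one, in order of increasing height, and retract $Y$ to $z$. ∎

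**Lemma 2.** *Each $X_k$ has finitely many $G$-orbits of cubes, and cube stabilisers are of type $F_\infty$.*

*Proof.* A vertex is the lowest vertex of only finitely many cubes. It thus suffices to show that $G$ is transitive on the vertices of height $k$, and that their stabilisers contain $B_k$ with finite index.

The bodies of two patterns of height $k$ have the same numbers of punctures and doors. Choose an orientation-preserving homeomorphism between them that matches punctures and doors, and extend it outwards tile by tile. The result is asymptotically rigid, since all but finitely many tiles are polygons. This proves transitivity.

Let $x$ be a vertex of height $k$ with body $D$. The elements of its stabiliser that preserve each door form a finite-index subgroup. By straightening, such an element is represented by a homeomorphism preserving $x$. Working outwards, we see that it preserves every tile and each side of that tile. As $B_1=1$, it can be isotoped to be the identity on $\partial D$ and on all tiles. So this subgroup is the image of the braid group $B_k$ of $D$.

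Finally, $B_k\to G$ is injective. Let $P$ be the set of punctures and take a base point in $D\cap\partial S$. The components of $\partial S$ are contractible, so a braid that is trivial in $G$ acts trivially on $\pi_1(S\setminus P)$. It then acts trivially on the free factor $\pi_1(D\setminus P)$, so it is the trivial braid. ∎

## 3. The descending links

Let $x$ be a vertex of height $k\ge m+n+1$, with body $D$ and $q$ doors.

A *window* is an interval of $\partial D$ consisting of $n$ consecutive doors and the $n-1$ gaps between them. A *cap* is a closed disc $C\subset D$, cut off by an arc that misses the doors, which contains exactly one puncture and exactly $n$ doors. A cap $C$ contains a unique window $W(C)$. It is *straight* if the arc cutting it off is straight.

If a cube $(y,F)$ has highest vertex $x$, then the tiles of $y$ behind the doors in $F$ are disjoint straight caps. Conversely, cutting disjoint caps off $D$ always gives a pattern: there are at most $q/n$ of them, so at least $k-q/n\geq2$ punctures remain in the body. Hence:

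> The descending link $L$ of $x$ is the simplicial complex whose simplices are the non-empty sets of disjoint straight caps.

Every cap $C$ straightens to a vertex $[C]$ of $L$ with the same window and the same puncture. Disjoint caps straighten to a simplex.

**Proposition 3.**

**(a)** *If $n\ge2$ and $d\ge0$, then $L$ is $d$-connected for all sufficiently large $k$.*

**(b)** *If $n=1$ and $m\geq 2$, then $L$ is $(m-2)$-connected for all sufficiently large $k$.*

*Proof.* In case (a), put $N=2\cdot3^{d+1}$. In case (b), put $d=m-2$ and $N=m$. Take $k$ so large that $k\ge N(d+2)$ and $q\ge Nn$. Choose $N$ disjoint windows and call them *special*. In case (b), the windows are the $m$ doors, and all of them are special.

Let $K\subseteq L$ be a non-empty finite subcomplex of dimension at most $d$. We must show that the inclusion $K\to L$ is null-homotopic.

**Step 1: regions.** Join each special window to $d+2$ punctures by simple paths. Choose all these paths to be disjoint and to meet $\partial D$ only at their starting points. For every window $W$, let the *region* $R_W$ be a connected open neighbourhood in $D$ of the union of $W$ and its paths, if it has any. Take these neighbourhoods so thin that disjoint windows have disjoint regions.

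**Step 2: stretching the regions.** Enlarge each vertex $C$ of $K$ slightly to a cap $C^+$ that is a neighbourhood of $C$ in $D$. Since $K$ is finite, we can do this so that disjoint caps have disjoint enlargements.

If we ignore the punctures, $C$ is just a regular neighbourhood of the interval $W(C)$. So we can stretch a thin neighbourhood of $W(C)$ until it covers $C$. This gives an isotopy $\phi_C^s$, $0\le s\le1$, of the *unpunctured* disc $D$, supported in $C^+$ and fixing $W(C)$, such that
$$\phi_C^0=\mathrm{id},\qquad C\subset\phi_C^1(R_{W(C)}).$$
Each $\phi_C^s$ fixes all the doors, so it maps every window to itself. It also fixes all the punctures except possibly the one in $C$. We use these maps only to move the regions; the punctures of $D$ stay where they are.

Let $V$ be the vertex set of $K$, and put
$$Q=\bigl\{t\in[0,1]^V:\ \{C: t_C>0\}\text{ is empty or a simplex of }K\bigr\},$$
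$$B=\{t\in Q:\ t_C=1\text{ for some }C\}.$$
Then $Q$ is a finite cube complex of dimension at most $d+1$, and it is a cone with base $B$. Dividing by the sum of the coordinates gives a homeomorphism $\rho\colon B\to K$. For $t\in Q$, set
$$\phi_t=\prod_{C\in V}\phi_C^{t_C}.$$
At most $d+1$ factors are non-trivial, and they have disjoint supports. The homeomorphism $\phi_t$ depends continuously on $t$.

Say that a cap $C$, straight or not, *fits at* $t$ if $C\subset\phi_t(R_{W(C)})$. This notion has three properties.

1. *Caps with disjoint windows that fit at the same point $t$ are disjoint.* Indeed, their regions are disjoint and $\phi_t$ is injective.

2. *A vertex $C$ of $K$ fits at $t$ whenever $t_C=1$.* Indeed, $\phi_t$ then agrees with $\phi_C^1$ on $C^+$.

3. *For every $t$ and every special window $W$, some cap with window $W$ fits at $t$.* Indeed, $R_W$ contains $d+2$ punctures and $\phi_t$ fixes all but at most $d+1$ punctures. So the connected open set $\phi_t(R_W)\supset W$ contains a puncture. Join $W$ to it by a simple path in this set, meeting $\partial D$ and the punctures only at its ends. A thin regular neighbourhood of the union of $W$ and this path is the required cap.

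**Step 3: subdividing the cone.** Caps are compact and regions are open, so the set of points at which a given cap fits is open in $Q$. Say that a cap *fits on* a subset of $Q$ if it fits at every point of that subset. By (3) and the Lebesgue number lemma, we can subdivide $Q$ into a cubical grid so fine that:

> $(*)$ For every closed cube $e$ of the grid and every special window $W$, some cap with window $W$ fits on $e$.

Triangulate $Q$ by the barycentric subdivision of this grid. Its vertices correspond to the cubes $e$, and its simplices to the chains $e_0\subset\dots\subset e_j$. The base $B$ is a subcomplex.

For each cube $e\subseteq B$, choose a vertex $C_e$ of $K$ whose coordinate is identically $1$ on $e$. By (2), $C_e$ fits on $e$. At an interior point $t$ of a simplex $e_0\subset\dots\subset e_j$ of $B$, the coordinates of $C_{e_0},\dots,C_{e_j}$ are all positive. So $e\mapsto C_e$ defines a simplicial map $f\colon B\to K$, and $f(t)$ lies in the smallest simplex containing $\rho(t)$. Thus $f$ is homotopic to $\rho$.

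Since $Q$ is contractible, it remains to extend $f$ to a map $Q\to L$.

**Step 4(a): the extension for $n\ge2$.** We choose caps $C_e$ for the remaining cubes in order of increasing dimension. A cube $e$ has fewer than $3^{d+1}$ proper faces $e'$. Each window $W(C_{e'})$ meets at most two special windows, since any window meeting it contains its first or last door. As $N=2\cdot3^{d+1}$, some special window misses all the $W(C_{e'})$. By $(*)$, we can choose a cap $C_e$ that has this window and fits on $e$.

By (1), $C_e$ is disjoint from every $C_{e'}$. Along any chain of cubes, the chosen caps are therefore pairwise equal or disjoint. So $e\mapsto[C_e]$ is a simplicial extension of $f$.

**Step 4(b): the extension for $n=1$.** For a cube $e$ and a window $W$, consider the set of vertices $[C]$ such that $C$ has window $W$ and fits on $e$. These $m$ sets are disjoint, and they are non-empty by $(*)$. By (1), their join is a subcomplex $J(e)$ of $L$. As a join of $m$ non-empty discrete sets, $J(e)$ is $(m-2)$-connected. Also, $J(e)\subseteq J(e')$ whenever $e'\subseteq e$.

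We extend $f$ skeleton by skeleton, sending each simplex $e_0\subset\dots\subset e_j$ into $J(e_0)$. This condition already holds on $B$, because each $C_{e_i}$ fits on $e_i\supseteq e_0$. Send each remaining vertex $e$ to any vertex of $J(e)$. When we reach a remaining simplex of dimension $j\ge1$, its boundary has been mapped into $J(e_0)$. That boundary is a sphere of dimension $j-1\le d=m-2$, so the map extends over the simplex within $J(e_0)$. ∎

## 4. Proof of the theorem

By Lemmas 1 and 2, Brown's criterion applies to the action of $G$ on $X$, filtered by height.

**(a)** Let $n\ge2$. By Proposition 3(a) and the Morse lemma, the connectivity of $(X_k,X_{k-1})$ tends to infinity. So $G=\mathrm{br}T_{n,m}$ is of type $F_\infty$.

**(b)** Let $n=1$, and let $L$ be the descending link of a vertex of large height. There are $m$ doors, so $\dim L\le m-1$.

Join each door to two punctures, using $2m$ disjoint paths. A thin neighbourhood of a door together with one of its paths is a cap. The two caps at one door contain different punctures, and caps at different doors are disjoint. Their straightenings therefore span a join of $m$ copies of $S^0$. This is a sphere of top dimension in $L$, so $\widetilde H_{m-1}(L)\neq0$.

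By Proposition 3(b), or trivially if $m=1$, it follows that $L$ is homotopy equivalent to a wedge of one or more $(m-1)$-spheres. By the Morse lemma, for all large $k$, the complex $X_k$ is obtained from $X_{k-1}$, up to homotopy, by attaching a non-empty family of $m$-cells. Hence $G$ is of type $F_{m-1}$ but not $FP_m$. The same holds for its finite-index subgroup $\mathrm{br}H_m$. ∎

**Remark.** For completeness, we recall from [FK1, GLU] why (a) covers $T^*$. This group is defined on the thickened trivalent tree, with a puncture on each standard arc instead of in each polygon. Push every puncture off its arc, away from the root, and erase one arc of the unpunctured root polygon. The result is our surface for $(n,m)=(2,4)$. Outside a compact set, an asymptotically rigid map preserves the direction away from the root. The two notions of asymptotic rigidity thus agree up to isotopy, and $T^*\cong\mathrm{br}T_{2,4}$.
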